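\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
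\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Square roots of central $L$-values]{Square roots of central $L$-values of arbitrary quadratic twists on the eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

When automorphic forms move in a $p$-adic family, the critical values of their $L$-functions usually move with them. For elliptic modular forms of finite slope this takes place on the eigencurve of Coleman--Mazur and Buzzard \cite{CM,Buz07}. Central values have a further property: suitably normalized, they are often squares. One would like to know whether their square roots also move analytically. This paper settles the question for the ratio of two quadratic twists.

Let $p$ be a prime, let $N$ be prime to $p$, and let $D(N)$ be the cuspidal eigencurve of tame level $N$. Write $\chi_d$ for the character of $\Q(\sqrt d)$. For ordinary families, Hida \cite{Hida95} constructed a function whose square interpolates the ratio of the central values twisted by $\chi_m$ and $\chi_n$. Ramsey \cite[Theorem 1.1]{Ram} extended this to all slopes, using forms of half-integral weight. He assumes that $p$ is odd, that $N$ is odd and square-free, and that $m/n$ is a square at every prime dividing $2Np$. The square root of the nebentypus is chosen in terms of $n$, and the formula is obtained at points of non-critical slope outside a discrete set.

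There are two neighboring lines of work. The Shintani lifting has been put in families by Stevens \cite{Ste}, Park \cite{Park}, Makiyama \cite{Mak} and Casazza--de Vera-Piquero \cite{CV}. Toric periods have been put in families by Bertolini--Darmon \cite{BD07,BD09}, Greenberg--Seveso--Shahabi \cite{GSS} and Disegni \cite{Dis}, among others. Under Heegner-type hypotheses, genus characters then give square roots of products of two $p$-adic $L$-functions, and we use this idea below. For a single semistable elliptic curve, Prasanna \cite{Pra} compared the valuations of central values of twists with different local root numbers. His result is the closest precedent for the correction factor that we find.

We remove all of Ramsey's restrictions. The condition on $m/n$ cannot simply be dropped. Without it the ratio is still meromorphic, but its square class is a product of local invariants of the Galois representation, and this product can be non-trivial.

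Fix an isomorphism $\C\cong\Qb$. Rigid spaces are taken over a finite extension of $\Q_p$ that we enlarge at will. Let $\chi$ be any Dirichlet character of conductor prime to $p$. Pull back the part of $D(N)_{\rm red}$ of tame nebentypus $\chi^2$ along the map $\kappa\mapsto t^2\kappa(t)^2$ of weight space, and let $C$ be a geometrically connected component of the normalization. Let $\KK$ be the union, over all ground fields, of the fields of meromorphic functions on $C$. Constants are squares in $\KK$.

A point $x\in C$ is \emph{classical} if $\kappa_x(t)=t^j\kappa'(t)$, with $j\ge0$ and $\kappa'$ of finite order, and $x$ comes from a cuspidal newform $f_x$ of weight $2j+2$. Its slope $v_p(a_p(x))$ is \emph{critical} if it equals $2j+1$; here $a_p$ is the eigenvalue of $U_p$. Let $\pi_x$ be the automorphic representation of $\PGL_2(\A)$ attached to $f_x\otimes(\chi\kappa')^{-1}$. Define $\delta:\Q_p^\times\to\OO(C)^\times$ and a smooth character $\mu_x$ by
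$$\delta|_{\Z_p^\times}=\kappa,\qquad \delta(p)=\chi(p)^{-1}a_p,\qquad \delta_x(t)=t^j\mu_x(t)|t|^{-1/2}.$$
The central value, with its usual modification at $p$, is
$$\LL_x(d)=\gamma(\hf,\mu_x\chi_d)^{-1}\,L^{(p)}(\hf,\pi_x\otimes\chi_d).$$
Here $\gamma$ is Tate's local factor and $L^{(p)}$ omits the factors at $p$ and $\infty$.

At a prime $\ell\neq p$ the type of $\pi_{x,\ell}$ does not depend on $x$ (Lemma \ref{types}). Let $P$ be the set of $\ell\ne p$ where it is a principal series $\pi(\mu_\ell,\mu_\ell^{-1})$ with $\mu_\ell^2$ ramified. Writing $a(\cdot)$ for the conductor exponent, put
$$u_d=\delta(d)\prod_{\ell\in P}\mu_\ell(\ell)^{\ord_\ell(d)+a(\mu_\ell\chi_d)}\in\OO(C)^\times .$$
Let $\Sigma$ be the set of $\ell\ne p$ where it is a special or supercuspidal representation $\pi_\ell$, and put
$$\epsilon_\ell(d)=\epsilon(\hf,\pi_\ell\otimes\chi_d)\,\chi_{d,\ell}(-1),\qquad \Sigma(m,n)=\{\ell\in\Sigma:\epsilon_\ell(m)\ne\epsilon_\ell(n)\}.$$
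Both $P$ and $\Sigma$ consist of divisors of $N$.

Finally, let $\rho:G_\Q\to\GL_2(\KK)$ interpolate the Galois representations $\rho_x$ of the $\pi_x$, with inverse cyclotomic determinant. For $\ell\in\Sigma$, the restriction of $\rho$ to the Weil group $W_\ell$ has the form $g_\ell\sigma_\ell g_\ell^{-1}$, where $g_\ell\in\GL_2(\KK)$ and $\sigma_\ell$ has constant coefficients. Set
$$\tau_\ell=\det g_\ell\in\KK^\times/\KK^{\times2}.$$
A product of an even number of the $\tau_\ell$ does not depend on the basis in which $\rho$ is written.

\begin{theo}\label{main}
Let $p$, $N$, $\chi$ and $C$ be arbitrary. Let $m,n$ be positive integers, and suppose that $\LL_x(n)\neq0$ for at least one classical point $x$.
\begin{enumerate}
\item There is a unique $R_{m,n}\in\KK$ that is regular at every classical point $x$ with $\LL_x(n)\ne0$ and has there the value
$$R_{m,n}(x)=\frac{u_m(x)\,\LL_x(m)}{u_n(x)\,\LL_x(n)} .$$
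\item If $|\Sigma(m,n)|$ is odd, then $R_{m,n}=0$. If it is even, and $\tau$ represents $\prod_{\ell\in\Sigma(m,n)}\tau_\ell$, then there is a meromorphic function $\Phi_{m,n}$ on $C$ with
$$\Phi_{m,n}^2=\tau\,R_{m,n}.$$
\end{enumerate}
In particular, a nonzero $R_{m,n}$ has a meromorphic square root if and only if $\prod_{\ell\in\Sigma(m,n)}\tau_\ell$ is trivial.
\end{theo}

The obstruction occurs already at odd square-free level.

\begin{theo}\label{example}
Let $p=7$ and $\chi=1$. For infinitely many primes $\ell$ there are an ordinary component $C$ of tame level $11\ell$ and positive square-free $m,n$ such that $R_{m,n}$ is nonzero and has odd order at some point of $C$.
\end{theo}

\begin{rema}\
\begin{enumerate}
\item Suppose that $m,n$ are square-free and $m/n$ is a square at the primes dividing $Np$. Then $\Sigma(m,n)$ is empty, the factors at $p$ cancel, and $u_m/u_n=\kappa(m/n)$. Up to a constant this is Ramsey's formula, with $\chi$ in the role of his $\chi_0$. If $|\Sigma|\le1$, for instance if $N$ is a prime power, the square root exists for all $m,n$.
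\item One can choose $\tau$ to be analytic (Section \ref{sec:obs}). Then $\Phi_{m,n}$ is regular at every classical point where the denominator is nonzero, including those of critical slope.
\item Pairs of negative integers are covered by multiplying $\chi$ by an odd quadratic character.
\item Ramsey also asks when the restriction of a two-variable $p$-adic $L$-function to the central line is itself a square. By Theorem \ref{example} this can fail even locally. Corollary \ref{diagonal} gives the parity of its order at every classical point, and gives its divisor modulo $2$ up to a term independent of the twist. We do not determine that term at non-classical points. For a related question over function fields, see \cite{AV}.
\end{enumerate}
\end{rema}

The proof uses no forms of half-integral weight. In Section \ref{sec:sheaves} we construct vector bundles of eigenclasses on $C$, with pairings, for the modular curve and for the definite quaternion algebra of each prime discriminant $\ell\in\Sigma$. In Section \ref{sec:compare} we show from the geometry of the supersingular locus that the two pairings differ by $\tau_\ell$. In Sections \ref{sec:wald}--\ref{sec:roots} we compare both $m$ and $n$ with an auxiliary third twist through Waldspurger's formula for toric periods. The adjoint $L$-value and the archimedean factors cancel, and only the pairings remain. Section \ref{sec:obs} studies the obstruction.

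\section{Comments on local types and root numbers}

The curve $C$ is smooth and finite over the product of weight space with $\mathbb{G}_m$. It is therefore quasi-Stein, and every vector bundle on it has a basis of meromorphic sections. Classical points accumulate in $C$, so we may fix an infinite set $Z$ of classical points that lies in one connected affinoid and satisfies $v_p(a_p(x))<j$. For $x\in Z$ the representation $\pi_{x,p}$ is a tempered principal series and $\mu_x^2\ne1$. An identity in $\KK$ may be checked at almost all (that is, all but finitely many) points of $Z$.

We write $a\sim b$ if $a/b\in\KK^{\times2}$. The letter $c$ denotes a nonzero constant independent of $x$, which may change from line to line.

\begin{lemm}\label{types}
For each $\ell\ne p$, one of the following holds as $x$ runs over the classical points.
\begin{enumerate}
\item[(a)] $\pi_{x,\ell}$ is a fixed special or supercuspidal representation, and $\rho|_{W_\ell}=g_\ell\sigma_\ell g_\ell^{-1}$ with $\sigma_\ell$ constant. The square class of $\det g_\ell$ depends only on $\rho$.
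\item[(b)] $\pi_{x,\ell}=\pi(\mu_\ell,\mu_\ell^{-1})$ with $\mu_\ell|_{\Z_\ell^\times}$ fixed. If $\mu_\ell^2$ is ramified, then $\mu_\ell(\ell)$ is a unit on $C$. Otherwise $\mu_\ell(\ell)+\mu_\ell(\ell)^{-1}$ is analytic on $C$.
\end{enumerate}
\end{lemm}

\begin{proof}
This is well known. The monodromy theorem in families \cite[\S7.8]{BC} gives a Weil--Deligne representation $(r,N_\ell)$ over $\KK$. The trace of $r$ is analytic and is constant on inertia. By \cite{Car86} it specializes to the trace of the parameter of $\pi_{x,\ell}$.

If $N_\ell\ne0$, then $r$ is a sum of two characters with ratio $|\cdot|$ and constant product. These characters are constant, and the generic representation $\pi_{x,\ell}$ must be special. If $r$ is absolutely irreducible, it is an unramified twist of a representation with finite image, and the twist is constant because $\det r$ is. In both cases $\rho|_{W_\ell}$ has a constant model with only scalar endomorphisms. So $g_\ell$ is unique up to $\KK^\times\GL_2(\Qb)$, which gives (a). A change of decomposition group multiplies $\det g_\ell$ by a constant.

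In the remaining case inertia has finite image under $\rho$, hence under the irreducible $\rho_x$, and $\pi_{x,\ell}$ is a principal series. If the two inertial characters differ, then $\mu_\ell(\ell)^{\pm1}$ are, up to constants, traces of Frobenius composed with idempotents of inertia. If they agree, use the trace of Frobenius itself.
\end{proof}

Let $d_0>0$ be a square in $\Q_p$. Replacing $(\chi,m,n)$ by $(\chi\chi_{d_0},md_0,nd_0)$ preserves $\Sigma(m,n)$ and the $\tau_\ell$, and changes $R_{m,n}$ at most by a sign. We therefore assume from now on that each special $\pi_\ell$ is an \emph{unramified} twist of the Steinberg representation $\mathrm{St}$.

\begin{lemm}\label{signs}
There is a sign $w$, depending only on $C$, with the following properties for every classical $x$. If $\LL_x(d)\ne0$, then
\begin{equation}\label{parity}
w\cdot\sgn(d)\prod_{\ell\in\Sigma}\epsilon_\ell(d)=1 .
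\end{equation}
Conversely, any values of $\sgn(d)$ and of the $\epsilon_\ell(d)$ satisfying \eqref{parity} are attained by infinitely many square-free $d$ with $\LL_x(d)\neq0$.
\end{lemm}

\begin{proof}
Define $\epsilon_v(d)$ at every place by the same formula as on $\Sigma$. The product over all $v$ is the root number of $\pi_x\otimes\chi_d$. We have $\epsilon_\infty(d)=(-1)^{j+1}\sgn(d)$, and $\epsilon_\ell(d)=\mu_\ell(-1)$ in case (b) of Lemma \ref{types}. The factor $\gamma(\hf,\mu_x\chi_d)^{-1}$ vanishes only if $\pi_{x,p}\otimes\chi_d=\mathrm{St}$, and otherwise $\epsilon_p(d)=\mu_x(-1)$. As $(-1)^j\mu_x(-1)=\kappa(-1)$ is constant, the root number is then the left side of \eqref{parity} for a fixed $w$.

For $\ell\in\Sigma$, the function $\epsilon_\ell$ takes both values on $\Q_\ell^\times$ by \cite{W91}. By \cite[Theorem B]{FH}, if one prescribes the components of $\chi_d$ at finitely many places compatibly with root number $+1$, then infinitely many such twists have nonzero central value. This gives the converse.
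\end{proof}

\section{The coherent sheaves $\VV$ and $\VV_\ell$}\label{sec:sheaves}

Let $B$ be either $M_2(\Q)$ or the quaternion algebra $B_\ell$ ramified at $\infty$ and at one prime $\ell\in\Sigma$. Put $i=1$ or $i=0$ accordingly. Let $G=B^\times/\Q^\times$, identified with $\PGL_2$ at the split places. Let $Y(K)=G(\Q)\backslash G(\A)/KK_\infty$, where $K_\infty$ is a maximal connected compact subgroup. Let $I\subset G(\Q_p)$ be the upper triangular Iwahori subgroup. For an $I$-module $M$ put
$$H_B(M)=\varinjlim_{K^p}H^i_c(Y(K^pI),M).$$

Let $\mathrm{Sp}(A)$ be an open affinoid or a point of $C$, and let $X=\Z_p^\times\times\Z_p$. Consider locally analytic functions $\phi:X\to A$ with $\phi(tu)=\delta(t)^2\phi(u)$. We identify them with the functions $\phi(1,z)$ on $\Z_p$. Matrices $g$ with $Xg\subseteq X$ act by
$$(g\phi)(u)=\delta(\det g)^{-1}\phi(ug).$$
For large $r$ there is a dual action on $\DD_A=\DD^r\widehat\otimes A$, where $\DD^r$ is the dual of the space of functions on $\Z_p$ that are analytic on discs of radius $p^{-r}$; see \cite[\S3]{Bel}. The matrices $\mat1a0p$ define an operator $\mathbf U$ on $H_B(\DD_A)$, which is the usual $U_p$ divided by $\delta(p)$.

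For $q\neq p$ we single out a \emph{base vector} in $\pi_{x,q}$. For $q\in\Sigma\cup P$ it is the new vector. For other $q$, the representation $\pi_{x,q}$ is the twist of an unramified one by a fixed character $\eta_q$ with $\eta_q^2=1$, and we take the vector on which $\PGL_2(\Z_q)$ acts by $\eta_q\circ\det$. In each case the base vector is characterized up to a scalar by a character of a compact open subgroup, independent of $x$. Let $\pi_\ell'$ be the Jacquet--Langlands transfer of $\pi_\ell$; it factors through a finite group.

An \emph{eigenclass} is an element $\Psi\in H_B(\DD_A)$ such that
\begin{itemize}
\item $\mathbf U\Psi=\Psi$, and $T_q\Psi=\lambda_q\Psi$ for $q$ outside a fixed finite set, where $\lambda_q$ is the trace of geometric Frobenius under $\rho$;
\item $\Psi$ transforms like the base vector at each split prime $q\ne p$, and is $\pi'_\ell$-isotypic if $B=B_\ell$.
\end{itemize}
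Since $\mathbf U$ improves the radius of analyticity, this notion is independent of $r$.

\begin{lemm}\label{bundle}
The eigenclasses form a vector bundle on $C$. Its fiber at $x$ injects into the space of eigenclasses at $x$, with equality for almost all $x\in Z$.
\end{lemm}

\begin{proof}
At a fixed neat level, $H^i_c(Y,M)$ is cut out in some $M^a$ by linear equations, and the Hecke operators are given by matrices. For $i=1$ this is the description by modular symbols. The matrix of $\mathbf U$ is compact on $\DD_A^a$. Write it as $U_1+U_2$, where $\|U_2\|<1$ and $U_1$ has image in a finite free direct summand $F$. After any base change, the fixed vectors of $\mathbf U$ lie in $(1-U_2)^{-1}F$. On this finite free module the conditions defining an eigenclass are linear equations over the noetherian ring $A$. So the eigenclasses form the kernel of a matrix over $A$, compatibly with base change. As $C$ is a smooth curve, the assertions follow.
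\end{proof}

Call this bundle $\VV$ if $B$ is split and $\VV_\ell$ if $B=B_\ell$. Let $V$ and $V_\ell$ be their $\KK$-vector spaces of meromorphic sections.

We next describe the classical fibers. For a smooth character $\mu$ of $\Q_v^\times$, let $J(\mu)$ be the principal series of smooth functions on $\Q_v^2\setminus0$ with
$$\phi(tu)=\mu(t)^2|t|^{-1}\phi(u),\qquad (g\phi)(u)=\mu(\det g)^{-1}|\det g|^{1/2}\phi(ug).$$
Then $\pi_{x,p}$ is the unique irreducible quotient of $J(\mu_x)$. Let $\PP_j$ be the space of binary forms of degree $2j$, twisted by $\det^{-j}$. An eigenclass $\Psi$ at a classical point $x$ can be evaluated on the product of an element of $\PP_j$ with an element of $J(\mu_x)$ supported on $\Q_p^\times X$. Because $\mathbf U\Psi=\Psi$, this extends to a $G(\Q_p)$-map
$$\Psi_x:J(\mu_x)\longrightarrow\varinjlim_K H^i_c(Y(K),\PP_j^\vee).$$
Its image lies in the $\pi_x$-isotypic part and has the prescribed behavior away from $p$. If the slope is non-critical, the control theorem \cite{PS,Buz04} says that $\Psi\mapsto\Psi_x$ is a bijection onto the space of such maps.

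By Eichler--Shimura, Jacquet--Langlands and multiplicity one, $\VV$ has rank two and $V_\ell\cong\pi'_\ell\otimes\KK$. The element $\diag(-1,1)\in G(\R)$ splits $\VV$ into line bundles $\VV^+\oplus\VV^-$.

The unit ball of $\DD_A$ modulo $p^n$ is fixed by an open subgroup of $I$, so it defines an \'etale sheaf on the modular curve over $\Q$. Since $H^0_c=0$, the group $H^1_c$ commutes with the inverse limit over $n$. Thus $G_\Q$ acts on $\VV$, compatibly with specialization. Comparing traces on $Z$ gives $V\cong\rho$. Let $v_1,v_2$ be the corresponding basis of $V$.

If $|\mu|=|\cdot|^\sigma$ with $\sigma<0$, the standard intertwining operator gives the invariant symmetric form
$$b_\mu(\phi,\phi')=\iint\phi(1,z)\phi'(1,z')\,\mu(z-z')^{-2}|z-z'|^{-1}dz\,dz'$$
on $J(\mu)$. It continues analytically to all $\mu$ with $\mu^2\ne1$. The invariant tensor $\det(u,u')^{2j}\in\PP_j\otimes\PP_j$ defines a pairing on $\PP_j^\vee$. Let $\langle\ ,\ \rangle$ be the resulting cup product, normalized by a Haar measure so as to be independent of the level. The following is the pairing of W.~Kim and Bella\"iche \cite{Eig}.

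\begin{lemm}\label{pairing}
There are non-degenerate $\KK$-bilinear pairings $[\ ,\ ]$, alternating on $V$ and symmetric on $V_\ell$, such that for almost all $x\in Z$
$$\langle\Psi_x(\phi),\Psi'_x(\phi')\rangle=[\Psi,\Psi'](x)\;b_{\mu_x}(\phi,\phi').$$
\end{lemm}

\begin{proof}
The matrix $\mat01p0$ normalizes $I$ and carries $X$ to $X'=p\Z_p\times\Z_p^\times$. Transport by it turns $\Psi'$ into a class with values in distributions on $X'$. The function $\delta(\det(u,u'))^2$ on $X\times X'$ is locally analytic and $I$-invariant, so it defines an $A$-valued cup product of the two classes.

At $x\in Z$ this function is $\det(u,u')^{2j}$ times an element $k\in J(\mu_x)\otimes J(\mu_x)$. By Schur's lemma $\langle\Psi_x(\cdot),\Psi_x'(\cdot)\rangle=\beta_xb_{\mu_x}$ for a scalar $\beta_x$. So the cup product has the value $\beta_xb_{\mu_x}(k)$ at $x$. Now
$$b_{\mu_x}(k)=\int_{|z|\le1}\int_{|z'|>1}|z'|^{-2}dz'\,dz$$
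is a nonzero constant, and we divide by it. Symmetry type and non-degeneracy are inherited from $\langle\ ,\ \rangle$.
\end{proof}

The pairing on $V_\ell\cong\pi_\ell'\otimes\KK$ is $G(\Q_\ell)$-invariant. It is therefore $q_\ell$ times a constant form, where $q_\ell\in\KK^\times$ is well defined modulo squares.

\section{A comparison of pairings}\label{sec:compare}

For special $\pi_\ell$, the next result is a version in families of the monodromy calculation behind the formula of Ribet--Takahashi \cite{RT}.

\begin{prop}\label{compare}
For every $\ell\in\Sigma$ we have $q_\ell\sim\tau_\ell\,[v_1,v_2]$.
\end{prop}

\begin{proof}
Let $e_1,e_2$ be the columns of $g_\ell$. They form a basis of $V$ on which $W_\ell$ acts by $\sigma_\ell$, and we must show that $q_\ell\sim[e_1,e_2]$.

Consider modular curves whose level at $\ell$ is that of the new vector and whose level away from $\ell$ is sufficiently small. Over $\C_\ell$, the tube $Y^{ss}$ of the supersingular points is an open subspace. With $G$ attached to $B_\ell$, it is uniformized as
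$$Y^{ss}=G(\Q)\backslash\bigl(\mathcal M\times G(\A_f^\ell)/K^\ell\bigr),$$
where $\mathcal M$ is a fixed Lubin--Tate curve modulo the center \cite{Car86,Car90}. This is a finite union of copies of $\mathcal M$. The Weil group acts through $\mathcal M$, and the tower of level structures at $p$ splits over each copy.

The group $\mathsf H=H^1_c(\mathcal M,\Z_p)$ is finite free, as is $H^2_c(\mathcal M,\Z_p)$, and $H^0_c(\mathcal M,\Z_p)=0$. Extension by zero thus gives a map
$$\jmath:\bigl(\mathsf H\otimes H_{B_\ell}(M)\bigr)^{G(\Q_\ell)}\longrightarrow H_{M_2(\Q)}(M),$$
first for smooth $I$-modules $M$ killed by a power of $p$, and then for $M=\DD_A$ by passage to the limit. It is natural in $M$ and in the level at $p$, and it commutes with $W_\ell$ and with the Hecke operators away from $\ell$. Put $\mathsf H_0=(\mathsf H\otimes\pi_\ell')^{G(\Q_\ell)}$. We obtain a $W_\ell$-map $\jmath:\mathsf H_0\otimes\KK\to V$, which specializes to extension by zero with coefficients in $\PP_j^\vee$.

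Suppose that $\pi_\ell$ is supercuspidal. By Deligne and Carayol \cite{Car86,Car90}, restriction to $Y^{ss}$ is injective on the $\pi_x$-part of the cohomology. Dually, extension by zero surjects onto that part, so $\jmath\ne0$. As a $\Qb[W_\ell]$-module, $V$ is a direct sum of copies of the irreducible $\sigma_\ell$. Hence there are $a_1,a_2\in\mathsf H_0$ and $\lambda\in\KK^\times$ with $\jmath a_1=\lambda e_1$ and $\jmath a_2=\lambda e_2$. Extension by zero preserves cup products. The cup product on $Y^{ss}$ is, up to a constant, the tensor product of that on $\mathsf H$ with $\langle\ ,\ \rangle$ for $B_\ell$. By Lemma \ref{pairing},
$$\lambda^2[e_1,e_2]=[\jmath a_1,\jmath a_2]=c\,q_\ell .$$

Suppose that $\pi_\ell$ is special. The level at $\ell$ is $\Gamma_0(\ell)$, so the modular curve has a regular semistable model whose nodes are the supersingular points. Thus $Y^{ss}$ is a union of annuli, oriented by the two branches of the special fiber. Here $\jmath$ is the map that attaches to each node its vanishing cycle, and we regard it as a map from the line $V_\ell=\KK\Psi$ to $V$. Take $q_\ell=[\Psi,\Psi]$. The Picard--Lefschetz formula \cite[Exp.~XV]{SGA7}, for the lisse sheaf $\PP_j^\vee$, says that the monodromy operator is $c\,\jmath\circ\jmath^t$. Here $\jmath^t$ is the adjoint of $\jmath$ for the two pairings $\langle\ ,\ \rangle$, and $c$ is independent of the sheaf and of the level. By Lemma \ref{pairing},
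$$[v,N_\ell v]=c\,[v,\jmath\Psi]^2/q_\ell\qquad(v\in V).$$
In the basis $e_1,e_2$, the operator $N_\ell$ is a nonzero constant nilpotent matrix. For a suitable constant combination $v$ of $e_1,e_2$, the left side is therefore $c\,[e_1,e_2]$.
\end{proof}

\section{Some results on toric integrals}\label{sec:wald}

Suppose that $\Q(\sqrt{mn})$ is a quadratic field embedded in $B$. Let $T\subset G$ be the corresponding torus and $\Nm$ the norm. Let $(\ ,\ )$ be the bilinear Petersson pairing.

\begin{theo}[Waldspurger \cite{W85}, Tunnell \cite{Tun}, Saito \cite{Sai}]\label{wald}
Let $\varphi$ be a pure tensor in the transfer of $\pi=\pi_x$ to $G$. Let $S$ be a finite set of places outside which all the data are unramified. Then
\begin{multline*}
\Bigl(\int_{T(\Q)\backslash T(\A)}\varphi(t)\chi_m(\Nm t)\,dt\Bigr)^2\\
=c\,\frac{L^S(\hf,\pi\otimes\chi_m)L^S(\hf,\pi\otimes\chi_n)}{L^S(1,\pi,\mathrm{Ad})}\int_{T(\Q_S)}(t\varphi,\varphi)\chi_m(\Nm t)\,dt .
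\end{multline*}
Each local factor $I_v(\phi)=\int_{T(\Q_v)}(t\phi,\phi)_v\,\chi_m(\Nm t)\,dt$ is the square of a linear form. It is nonzero exactly when $\epsilon_v(m)\epsilon_v(n)=1$ if $B$ is split at $v$, and exactly when $\epsilon_v(m)\epsilon_v(n)=-1$ otherwise.
\end{theo}

We need the square class of $I_v$ as the representation varies. One calculation serves both at $p$ and at the other principal series primes. Let $v$ be finite and $d=mn$. Identify $\Q_v^2$ with the algebra $E=\Q_v[\sqrt d]$ by $(a,b)\mapsto a+b\sqrt d$, so that $T(\Q_v)=E^\times/\Q_v^\times$. For $\phi\in J(\mu)$, the function $\tilde\phi(t)=\phi(t)\mu(\Nm t)^{-1}|\Nm t|^{1/2}$ is defined on $T(\Q_v)$. Put
$$\lambda_T(\phi)=\int_{T(\Q_v)}\tilde\phi(t)\chi_m(\Nm t)\,dt .$$

\begin{lemm}\label{local}
Let $\mu$ be unitary with $\mu^2\ne1$, and form $I_v$ with the pairing $b_\mu$. Then
$$I_v(\phi)=c\,\frac{\mu(-4mn)\,\gamma(1,\mu^2)}{\gamma(\hf,\mu\chi_m)\,\gamma(\hf,\mu\chi_n)}\,\lambda_T(\phi)^2,$$
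with $c$ independent of $\mu$ and $\phi$.
\end{lemm}

\begin{proof}
By analytic continuation we may assume instead that $|\mu|=|\cdot|^\sigma$ with $-\hf<\sigma<0$. All integrals below then converge absolutely. For $t=z+\sqrt d$, the Haar measure is $dz/|z^2-d|$. On the functions $\tilde\phi$, the torus acts by translation and $b_\mu$ is given by the convolution kernel
$$k(a+b\sqrt d)=(\mu|\cdot|^{1/2})\bigl((a^2-db^2)/b^2\bigr).$$
Hence $I_v(\phi)=c\,\mathcal J\,\lambda_T(\phi)^2$, where
$$\mathcal J=\int_{\Q_v}\omega(z^2-d)|z^2-d|^{-1/2}dz,\qquad\omega=\mu\chi_m .$$

Write $\zeta(f,\omega,s)$ for Tate's local integral. Let $f$ be a Schwartz function on $\Q_v$ with $\hat f(0)=0$ and $\zeta(f,\mu^2,1)\neq0$. Put $F(a+b\sqrt d)=\mathbf 1_{|a|\le R}\,f(b)$. Its Fourier transform for the trace form is $\hat f(2db)$ times an approximate delta function in $a$. As $R\to\infty$,
\begin{align*}
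\zeta(F,\omega\circ\Nm,\hf)&\longrightarrow c\,\mathcal J\,\zeta(f,\mu^2,1),\\
\zeta(\hat F,\omega^{-1}\circ\Nm,\hf)&\longrightarrow c\,\omega(-4d)\,\zeta(\hat f,\mu^{-2},0).
\end{align*}
The local functional equations over $E$ and over $\Q_v$ give
$$\gamma_E(\hf,\omega\circ\Nm)\,\mathcal J=c\,\mu(-4d)\,\gamma(1,\mu^2).$$
Finally $\gamma_E(\hf,\omega\circ\Nm)=c\,\gamma(\hf,\mu\chi_m)\gamma(\hf,\mu\chi_n)$ by inductivity.
\end{proof}

Now let $v\neq p$ be finite and let $\phi_v$ be the base vector. If $B$ ramifies at $v$, take for $\phi_v$ a fixed non-isotropic vector of $\pi'_v$. Normalize the local pairing by $(\phi_v,\phi_v)_v=1$. Let $u_{d,v}$ be the factor of $u_d$ at $v$ if $v\in P$, and $1$ otherwise.

\begin{lemm}\label{tame}
Suppose that the sign condition of Theorem \ref{wald} holds at $v$. There are $\mathsf g_v\in\C[G(\Q_v)]$ and $h_v\in\KK^\times$ such that, for almost all $x\in Z$,
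$$\frac{I_v(\mathsf g_v\phi_v)}{L(\hf,\pi_{x,v}\otimes\chi_m)L(\hf,\pi_{x,v}\otimes\chi_n)}=w_{v,x}\,u_{m,v}(x)\,u_{n,v}(x)\,h_v(x)^2,$$
where $w_{v,x}\ne0$ is independent of $B$, $m$ and $n$.
\end{lemm}

\begin{proof}
If $v\in\Sigma$, the representation is fixed and irreducible. The left side is then a constant, nonzero for suitable $\mathsf g_v$.

Otherwise the left side is a continuous function $F(\xi)$ of the number $\xi=\mu_v(v)$ on the unit circle. By irreducibility and Theorem \ref{wald}, we can choose $\mathsf g_v$ so that $F$ is nonzero both at $\xi=1$ and at the value of $\xi$ at one chosen point of $Z$.

The base vector is a flat section of $J(\mu_v)$, so $\lambda_T(\mathsf g_v\phi_v)$ is a rational function of $\xi$. Moreover
$$\gamma(\hf,\mu_v\chi_m)\,L(\hf,\pi_{x,v}\otimes\chi_m)=c\,\xi^{a(\mu_v\chi_m)}L(\hf,\mu_v^{-1}\chi_m)^2,$$
and likewise for $n$. Lemma \ref{local} gives, when $\mu_v^2\neq 1$,
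$$F(\xi)=\frac{\mu_v(-4)\gamma(1,\mu_v^2)}{b_{\mu_v}(\phi_v,\phi_v)}\;\xi^{\ord_v(mn)+a(\mu_v\chi_m)+a(\mu_v\chi_n)}\,H(\xi)^2$$
with $H\in\C(\xi)$. For $v\in P$ this is the assertion, since $\xi\in\OO(C)^\times$.

For $v\notin P$ we may twist by $\eta_v$ and assume that $\mu_v$ is unramified. The exponent of $\xi$ is even, because $a(\chi_d)\equiv\ord_v(d)\pmod 2$, also for $v=2$. Let $F_0$ be the function $F$ for the diagonal torus, with $m=n=1$ and $\mathsf g_v=1$. The unramified calculation in \cite{W85} gives $F_0=c\,L(1,\pi_{x,v},\mathrm{Ad})^{-1}\ne0$. Then $F/F_0=H_1(\xi)^2$ with $H_1$ rational. The left side is invariant under $\xi\mapsto\xi^{-1}$, so $H_1(\xi^{-1})=\pm H_1(\xi)$. The sign is $+$ because $H_1(1)$ is finite and nonzero. So $H_1$ is a rational function of $\xi+\xi^{-1}\in\OO(C)$, and we take $w_{v,x}=F_0$.
\end{proof}

\section{Interpolation of central values}\label{sec:values}

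Let $\beta\in B^\times$ have trace zero, and let $T\subset G$ be the torus it generates. If $B$ is split, assume that $\beta^2>0$. Put $Q_\beta(u)=\det(u,u\beta)$. Choose $g=g_pg_\infty\in G(\Q_p)\times G(\R)$ such that $g_\infty^{-1}\beta g_\infty=|\beta^2|^{1/2}\beta_0$. Here $\beta_0=\diag(-1,1)$ if $B$ is split, and $\beta_0$ is a fixed square root of $-1$ otherwise.

Let $Q=Q_{g_p^{-1}\beta g_p}$, and suppose that $Q(u_0)=1$ for some $u_0\in X$. Let $U$ be an open subgroup of $g_p^{-1}T(\Q_p)g_p\cap I$ on which $\chi_m\circ\det$ is trivial. Define
$$\phi_Q=(\delta\circ Q)\cdot\mathbf 1_{\Z_p^\times u_0U}.$$
This function is locally analytic and $U$-invariant, and it depends only on $\kappa$. Pull back a class in $H_B(\DD_A)$ along $t\mapsto tg$, evaluate it on $\phi_Q$, and integrate against $\chi_m\circ\Nm$. The cycle of integration is a finite set, a union of closed geodesics, or a union of geodesics joining cusps. We obtain a linear form
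$$\theta:H_B(\DD_A)\longrightarrow A .$$

At a classical point, $\phi_Q=Q^j\phi_p$, where $\phi_p\in J(\mu_x)$ equals $\mu_x\circ Q$ on $\Z_p^\times u_0U$ and vanishes elsewhere on $X$. Under the usual identification of $p$-adic and complex local systems, $Q^j$ becomes the flat section
$$g_pQ^j=Q_\beta^j=|\beta^2|^{j/2}g_\infty Q_{\beta_0}^j .$$
So for an eigenclass $\Psi$ and $\mathsf g\in\C[G(\A_f^p)]$,
\begin{equation}\label{period}
\theta(\mathsf g\Psi)(x)=c\,|\beta^2|^{j/2}\int_{T(\Q)\backslash T(\A)}(\mathsf g\varphi)(tg)\,\chi_m(\Nm t)\,dt .
\end{equation}
Here $\varphi$ is the cusp form obtained by evaluating the harmonic representative of $\Psi_x(\phi_p)$ on $Q_{\beta_0}^j$ and, if $i=1$, on the tangent vector $\beta_0$. Its archimedean component does not depend on $\beta$.

We first apply this to the split torus. The result is the restriction to the central line of the two-variable $p$-adic $L$-function, with one period for all twists of a given sign. The treatment of critical slope follows Bella\"iche \cite{Bel}; see also \cite{BH}. We include it because $f_x$ may have nebentypus at $p$.

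\begin{prop}\label{Ld}
For each integer $d\ne0$ there is a homomorphism $L_d:\VV^{\sgn d}\to\OO_C$ with the following property. Let $x$ be classical, let $t$ be a uniformizer at $x$, and let $\Psi$ generate $\VV^\pm$ at $x$. Put $e_x=1$ if the slope is non-critical, and otherwise let $e_x$ be the ramification index of $C$ over weight space at $x$. Then there is $\Omega_x\ne0$ such that, for all $d$ of sign $\pm$,
$$L_d(\Psi)\equiv\Omega_x\,\LL_x(d)\,t^{e_x-1}\pmod{t^{e_x}}.$$
\end{prop}

\begin{proof}
Take $\beta=\beta_0/2$, $g=1$, $u_0=(1,1)$ and the character $\chi_d$, so that $Q(1,z)=z$. For $q\ne p$ let $a=a(\eta_q\chi_d)$, where $\eta_q=1$ on $\Sigma\cup P$. Let $\mathsf g_q=\mat1{q^{-a}}01$ if $a>0$, and $\mathsf g_q=1$ otherwise. Put $L_d(\Psi)=\theta(\mathsf g\Psi)$.

The integral \eqref{period} is now Hecke's, and is a product of local integrals $\int W_v(\diag(y,1))\chi_d(y)\,d^\times y$. At infinity this is a nonzero Gamma factor when $\Psi$ has the sign of $d$. At $q\neq p$ it is $L(\hf,\pi_{x,q}\otimes\chi_d)$ if $a=0$. If $a>0$ it is a constant Gauss sum, and the $L$-factor is $1$.

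At $p$, put $f(z)=\phi_p(1,z)=\mu_x(z)\mathbf 1_U(z)$. The Whittaker functional on $J(\mu_x)$ is the Fourier integral in $z$, so
$$W_p(\diag(y,1))=\mu_x(y)|y|^{1/2}\hat f(-y).$$
By Tate's functional equation the local integral is $\mathrm{vol}(U)\,\gamma(\hf,\mu_x\chi_d)^{-1}$. After rescaling $L_d$ by a constant we get
\begin{equation}\label{hecke}
L_d(\Psi)(x)=\Omega(\Psi_x)\,\LL_x(d),
\end{equation}
where $\Omega(\Psi_x)$ is independent of $d$ and is nonzero if $\Psi_x\ne0$. With Lemma \ref{bundle} and the control theorem, this settles the case of non-critical slope.

Let the slope be critical, so that $\mu_x^2\ne1$. Let $\Qb[[s]]$ be the completed local ring of weight space at $\kappa_x$. Form the finite-slope cohomology over weight space with the given sign and tame type, and let $M$ be its completion at the eigenvalues of $x$. It is finite free over $\Qb[[s]]$. Since $H^2_c$ is Eisenstein, $M$ surjects onto the classical generalized eigenspace, which is a line. Let $\T$ be the $\Qb[[s]]$-algebra generated by the $T_q$ and $U_p$ on $M$. It is reduced, since these operators are semisimple at the nearby classical points of large weight.

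We claim that $\T$ is a discrete valuation ring. A tangent vector gives a deformation $\varrho'$ over $\Qb[\varepsilon]$ of the Galois representation $\varrho$ of $f_x$. The connecting map
$$\nu:D_{\rm dR}(\varrho)\longrightarrow H^1(\Q_p,\varrho\otimes B_{\rm dR})\cong D_{\rm dR}(\varrho)$$
preserves the filtration and induces the derivatives of the Sen weights on the graded pieces. One Sen weight is identically $0$, so the image of $\nu$ lies in the line $\mathrm{Fil}^1$. By Kisin's theorem in the form \cite[Theorem 3.3.3]{BC}, the module $D_{\rm cris}(\varrho')^{\varphi=a_p}$ is free of rank one over $\Qb[\varepsilon]$. So $\nu$ kills the line $D_{\rm cris}(\varrho)^{\varphi=a_p(x)}$. Hence $\nu$ lies in a fixed one-dimensional space.

If $\nu=0$, then $\varrho'$ is de Rham. As $\pi_x$ is everywhere generic, its class lies in $H^1_f(\Q,\mathrm{ad}\,\varrho)$. By Newton--Thorne \cite{NT} this group vanishes, provided that $f_x$ does not have complex multiplication by a subfield of $\Q(\mu_{p^\infty})$. In that excluded case $\mu_x^2$ would be quadratic and the slope would be $j+\hf$. So $\varrho'$ is trivial. As $a_p(x)$ is a simple eigenvalue of Frobenius, the tangent vector is zero. This proves the claim.

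The ring $\widehat\OO_{C,x}$ is the normalization of the image of $\T$, and so equals $\T$. Write $\T=\Qb[[t]]$ with $t^e=s$ and $e=e_x$. The module $M$ is torsion-free of rank one over $\T$, so $M=\T\Psi_0$. The eigenclasses in $M\otimes_{\Qb[[s]]}\T$ are generated by
$$\Psi=\sum_{k=0}^{e-1}t^k\Psi_0\otimes t^{e-1-k}.$$
Now $L_d$ comes from a linear form $M\to\Qb[[s]]$. Modulo $s$ this form factors through the classical line, where it is given by \eqref{hecke}. That line is spanned by the image of $\Psi_0$ and is killed by $t$. The congruence follows.
\end{proof}

Part (1) of Theorem \ref{main} follows, with
$$R_{m,n}=\frac{u_mL_m}{u_nL_n}.$$
Indeed, the hypothesis gives $L_n\neq0$. Then $\LL_x(n)\ne0$ for almost all $x\in Z$, which gives uniqueness.

\section{Interpolation of square roots}\label{sec:roots}

\begin{prop}\label{product}
Let $m>0$, and suppose that one of the following holds:
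\begin{enumerate}
\item[(i)] $n>0$, $mn$ is not a square, and $\Sigma(m,n)$ is empty;
\item[(ii)] $n<0$ and $\Sigma(m,n)=\{\ell\}$.
\end{enumerate}
Put $q=1$ in case (i) and $q=q_\ell$ in case (ii). For each sufficiently large finite set of places $S$ there is $\Theta\in\KK$ such that, for almost all $x\in Z$,
$$u_m(x)\LL_x(m)\cdot u_n(x)\LL_x(n)=W_x\,q(x)\,\Theta(x)^2 .$$
The number $W_x\ne0$ depends only on $x$, on $S$, and on which case holds.
\end{prop}

\begin{proof}
In case (i) take $B=M_2(\Q)$ and a nonzero meromorphic section $\Psi$ of $\VV^+$, fixed once and for all. In case (ii) take $B=B_\ell$ and $\Psi=\phi_\ell\otimes1\in V_\ell$. In the latter case $mn$ is not a square at $\ell$ or at $\infty$. So in both cases $B$ contains $\beta$ with $\beta^2=mn$, and the sign conditions of Theorem \ref{wald} hold at all places.

Choose $g_p$ with $g_p^{-1}\beta g_p=\mat01{mn}0$, so that $Q$ is the norm form, and take $u_0=(1,0)$. Let $\mathsf g$ be the product of the elements of Lemma \ref{tame} over the finite $v\in S\setminus\{p\}$. Square \eqref{period} and apply Theorem \ref{wald}. Factor the Petersson pairing using $b_{\mu_x}$ at $p$ and the normalized pairings at the other finite places.

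We have $\tilde\phi_p=\mathbf 1_U$, so $\lambda_T(\phi_p)$ is a constant. By Lemma \ref{local}, the integral at $p$ together with the factor $|mn|_\infty^j$ from \eqref{period} contributes
$$c\,\sgn(n)^j\mu_x(-4)\gamma(1,\mu_x^2)\cdot\frac{\delta_x(m)}{\gamma(\hf,\mu_x\chi_m)}\cdot\frac{\delta_x(n)}{\gamma(\hf,\mu_x\chi_n)} .$$
The other finite places of $S$ are given by Lemma \ref{tame}.

What remains is the archimedean integral, together with the scalar that relates the Petersson pairing to the local pairings. In case (i) this depends only on $\Psi_x$. It is nonzero, being a nonzero multiple of the square of the archimedean Hecke integral of Proposition \ref{Ld}.

In case (ii) the archimedean vector is fixed by the torus. By Schur orthogonality and Lemma \ref{pairing}, the remaining factor is
$$c\,\frac{(Q_{\beta_0}^j,Q_{\beta_0}^j)}{2j+1}\,[\Psi,\Psi](x),$$
where $(\ ,\ )$ is dual to our pairing on $\PP_j^\vee$. The numerator is nonzero because $Q_{\beta_0}^j$ spans the zero weight space. It does not depend on $\ell$, because all trace zero square roots of $-1$ in $M_2(\C)$ are conjugate. Also $[\Psi,\Psi]=c\,q_\ell$.

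Collect into $W_x^{-1}$ the factors that are independent of $B,m,n$, including $L^S(1,\pi_x,\mathrm{Ad})^{-1}$. We obtain
$$\theta(\mathsf g\Psi)(x)^2=c\,W_x^{-1}q(x)\,u_m(x)\LL_x(m)\,u_n(x)\LL_x(n)\prod_vh_v(x)^2 .$$
Take $\Theta=\theta(\mathsf g\Psi)/(\sqrt c\;q\prod_vh_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $L_m=0$ there is nothing to prove. Otherwise $m$ and $n$ both satisfy \eqref{parity}, so $|\Sigma(m,n)|$ is even.

Suppose that $\Sigma(m,n)$ is empty. By Lemma \ref{signs} there is $r>0$ with $L_r\ne0$ such that $\Sigma(m,r)$ is empty and neither $mr$ nor $nr$ is a square. Apply case (i) of Proposition \ref{product} to $(m,r)$ and $(n,r)$ with the same $S$, and divide. This shows that $R_{m,n}\sim1$.

Suppose that $\Sigma(m,n)=\{\ell,\ell'\}$. By Lemma \ref{signs} there is $r<0$ with $L_r\ne0$ and $\Sigma(m,r)=\{\ell\}$. Then $\Sigma(n,r)=\{\ell'\}$. Apply case (ii) to $(m,r)$ and $(n,r)$, and divide. With Proposition \ref{compare} we get
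$$R_{m,n}\sim q_\ell\,q_{\ell'}\sim\tau_\ell\,\tau_{\ell'} .$$

In general, pick two primes $\ell,\ell'\in\Sigma(m,n)$. Lemma \ref{signs} gives $m'>0$ with $L_{m'}\neq0$ and $\Sigma(m,m')=\{\ell,\ell'\}$. Since $R_{m,n}=R_{m,m'}R_{m',n}$, the result follows by induction on $|\Sigma(m,n)|$.
\end{proof}

\section{Characterization of the obstruction}\label{sec:obs}

For $\ell\in\Sigma$, choose $\mathsf n_\ell\in\Qb[W_\ell]$ with $\rho(\mathsf n_\ell)$ nonzero and nilpotent. After multiplying $g_\ell$ by a constant matrix, we have
\begin{equation}\label{nilp}
\rho(\mathsf n_\ell)\,v=\frac{\det(e,v)}{\det g_\ell}\,e ,
\end{equation}
where $e$ is the first column of $g_\ell$. It follows that
$$\tau_\ell\,\tau_{\ell'}\sim\tr\rho(\mathsf n_\ell\,h\,\mathsf n_{\ell'}h^{-1})$$
for every $h\in G_\Q$ for which the trace is nonzero. Such $h$ exist because $\rho$ is irreducible. This gives an analytic representative for $\tau$ in Theorem \ref{main}.

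\begin{coro}
Suppose that $p$ is odd and that the residual representation $\bar\rho$ of $C$ is absolutely irreducible. Suppose that every $\ell\in\Sigma(m,n)$ is special and that $\mathrm{ad}\,\bar\rho$ is ramified there. Then $R_{m,n}$ is a square.
\end{coro}

\begin{proof}
Take $\mathsf n_\ell=\sigma-1$ with $\sigma$ in inertia and $\bar\rho(\sigma)\ne1$. For suitable $h$, the trace above has the same nonzero reduction at every point of $C$. The binomial series gives a square root.
\end{proof}

For special $\ell$, the monodromy $N_\ell$ is an endomorphism of $\VV$. Let $\dv N_\ell$ be its divisor of zeros. It plays the part of the Tamagawa number of a Tate curve. Put
$$\mathrm{Tam}(d)=\sum_{\ell\in\Sigma,\ \pi_\ell\otimes\chi_d=\mathrm{St}}\dv N_\ell .$$

\begin{coro}\label{diagonal}
As $d$ runs over the positive integers with $L_d\ne0$, the divisor $\dv L_d-\mathrm{Tam}(d)$ is constant modulo $2$. At every classical point $x$ we have $\ord_xL_d\equiv e_x-1\pmod2$. In particular, this order is even if the slope is non-critical.
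\end{coro}

\begin{proof}
Let $x$ be any point, and write $\rho$ in a basis of the stalk of $\VV$ at $x$. If $\pi_\ell$ is supercuspidal, the stalk is stable under $g_\ell M_2(\Qb)g_\ell^{-1}$. Hence $g_\ell\in\KK^\times\GL_2(\OO_{C,x})$ and $\ord_x\tau_\ell$ is even. If $\pi_\ell$ is special, \eqref{nilp} gives $\ord_x\tau_\ell\equiv\ord_xN_\ell\pmod2$. A special $\ell$ lies in $\Sigma(m,n)$ if and only if exactly one of $\pi_\ell\otimes\chi_m$ and $\pi_\ell\otimes\chi_n$ is $\mathrm{St}$. So the first assertion follows from Theorem \ref{main}.

At a classical point no $N_\ell$ vanishes, by Lemma \ref{types}. Lemma \ref{signs} gives $d'>0$ with $\LL_x(d')\ne0$, and then $\ord_xL_{d'}=e_x-1$ by Proposition \ref{Ld}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $f$ be the newform of weight $2$ and level $11$. It has $a_7(f)=-2$. Its representation $\bar\rho$ modulo $7$ is surjective, and is ramified at $11$ because $X_0(11)$ has discriminant $-11^5$. Let $\Lambda=\Z_7[[1+7\Z_7]]$, with fraction field $\mathcal F$ and universal character $\kappa$.

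For a definite quaternion algebra and an Eichler level, consider the automorphic forms with values in $\Lambda$-adic measures on $X$. Localize at the maximal ideal of the Hecke algebra given by $\bar\rho$ and $U_7\equiv-2$. By Hida theory \cite{Hida88}, the result is finite free over $\Lambda$, and it specializes at $\kappa=1$ to the corresponding localization of the $\Z_7$-valued forms of level $\Gamma_0(7)$.

Up to a unit on each component, the pairing of Lemma \ref{pairing} is given on this module by the $\Lambda$-valued kernel $\kappa(1-7zz')^2$. The Hecke operators are self-adjoint for it. At $\kappa=1$ it is the usual pairing on the class set, twisted by the Atkin--Lehner involution at $7$. That pairing is perfect, since the stabilizers have order dividing $12$. So the $\Lambda$-valued pairing has unit discriminant.

Let $M_0$ be this module for $B_{11}$ at maximal level. It has rank one, because a form of weight $2$ that is new at $7$ has $a_7=\pm1$. Let $\rho_0:G_\Q\to\GL_2(\Lambda)$ be its Galois representation, normalized as before, with traces of Frobenius $\lambda_q$. We claim that, for infinitely many primes $\ell$, the function $(\ell+1)^2-\lambda_\ell^2$ has a simple zero at a $\Q_7$-point of the weight disc.

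As $\bar\rho$ is ramified at $11$, there is a basis in which the inertia group at $11$ has image $\{\mat1a01:a\in\Z_7\}$. Let $b(h)$ be the lower left entry of $\rho_0(h)$. It is a unit for $h$ in a nonempty open set. Suppose that it were constant on the weight disc for all such $h$. Then two classical specializations of different weights would share a nonzero matrix coefficient on an open subgroup, and hence a constituent. This is impossible, as their sets of Hodge--Tate weights $\{-j,j+1\}$ are disjoint.

So we may choose $h$ such that $t=-b(h)^2/\det\rho_0(h)$ is a non-constant unit of $\Lambda$. The element
$$\mat1a01\rho_0(h)\mat1101\rho_0(h)^{-1}$$
of the image of $\rho_0$ has determinant $1$ and trace $2+at$. Choose a $\Q_7$-point $y_0$ where the derivative of $t$ is nonzero, and put $a=-4/t(y_0)$. For this element, $1+\det+\tr=4+at$ has a simple zero at $y_0$. By Hensel's lemma, having a simple $\Q_7$-rational zero is an open condition on $\Lambda$. By the Chebotarev density theorem, $1+\ell+\lambda_\ell$ has such a zero $y$ for infinitely many $\ell$. At $y$ we have $1+\ell-\lambda_\ell=2(1+\ell)\ne0$, which proves the claim.

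Fix such an $\ell\ne7,11$. Let $M_1$ be the module for $B_{11}$ with level $\Gamma_0(\ell)$, and let $M_2$ be the module for $B_\ell$ with level $\Gamma_0(11)$. The space $M_1\otimes\mathcal F$ is the orthogonal sum of its $\ell$-old and $\ell$-new parts. The old part is spanned by the two images of $M_0$, and has Gram matrix $\mat{\ell+1}{\lambda_\ell}{\lambda_\ell}{\ell+1}$ up to a unit. So the discriminant of the new part has odd order at $y$.

On the other hand, $M_2$ has unit discriminant, and it is entirely new at $11$ because $\bar\rho$ is ramified there. By Jacquet--Langlands and multiplicity one, $M_2\otimes\mathcal F$ and the new part of $M_1\otimes\mathcal F$ are free of rank one over the same \'etale Hecke algebra $\mathcal E/\mathcal F$. Their pairings are therefore trace forms $\mathrm{Tr}(\alpha_2zz')$ and $\mathrm{Tr}(\alpha_1zz')$ with $\alpha_1,\alpha_2\in\mathcal E^\times$. Comparing discriminants, we see that $\Nm_{\mathcal E/\mathcal F}(\alpha_1\alpha_2)$ has odd order at $y$. Hence $\alpha_1\alpha_2$ has odd order at some point $x$ above $y$, on some component $C$ belonging to $\mathcal E$.

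On $C$ we have $\Sigma=\{11,\ell\}$. Evaluating the trace forms on the idempotent of $\mathcal E\otimes_{\mathcal F}\KK$ attached to $C$ gives $q_{11}\sim\alpha_1$ and $q_\ell\sim\alpha_2$, up to units. By Proposition \ref{compare}, $\tau_{11}\tau_\ell$ has odd order at $x$. Lemma \ref{signs} provides positive square-free $m,n$ with $L_m\ne0$, $L_n\ne0$ and $\Sigma(m,n)=\{11,\ell\}$. By Theorem \ref{main}, $R_{m,n}$ has odd order at $x$.
\end{proof}

In this example one of $L_m$ and $L_n$ has a zero of odd order, and so is not a square near that zero.

\end{document}
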